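\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\newcommand{\bdd}{\partial}

\title{Comparing genus two Heegaard splittings\\ by arcs in a base orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein and Scharlemann listed the ways in which two genus two Heegaard splittings of a closed orientable $3$--manifold can differ, and Berge and Scharlemann later supplied a missed case. Here the classification is given a short proof that treats toroidal and atoroidal manifolds together. The two surfaces are made to coincide outside a Seifert submanifold, and each is then determined by one or two arcs in its base. We recover the relation between the hyperelliptic involutions, show that one stabilization always suffices, and correct one further entry of the list.
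\end{abstract}

\section{Introduction}

A lens space has just one genus one Heegaard surface up to isotopy \cite{BO}, \cite{HR}. In genus two uniqueness fails, and for Seifert manifolds the failure is studied in \cite{BCZ}, \cite{Mo}, \cite{MoS}. Rubinstein and Scharlemann \cite{RS} set out to list all the ways in which two genus two splittings of one manifold can be related. Berge \cite{Be} found a pair missing from their list, and Berge and Scharlemann \cite{BS} added the ``Dehn-derived'' pairs to it (see also \cite{Sc2}). Their repair keeps the case analysis of \cite{RS}, and we know of no other proof. The aim of this paper is to give a shorter one.

Throughout, $M=A\cup_PB=X\cup_QY$ are genus two splittings of a closed orientable irreducible $3$--manifold that is not Seifert fibered. This covers both main theorems of \cite{RS}: Theorem 9.4, on hyperbolike manifolds, and Theorem 10.2, on non-Seifert manifolds with an essential torus. As in \cite{RS}, connected sums and Seifert manifolds are left to earlier work. Also as there, splittings are compared by their surfaces, without regard to the order of the handlebodies.

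The result (Theorem \ref{main}) is that $P$ and $Q$ are isotopic or are related as in one of the six examples of Section \ref{examples}. Three global statements follow (Theorem \ref{global}). The commutator of the two hyperelliptic involutions is a product of Dehn twists about incompressible tori. If there are no such tori, the involutions commute. Finally, $P$ and $Q$ become isotopic after one stabilization. For Dehn-derived pairs, \cite{BS} obtained two stabilizations and left open whether one is enough.

Our first four examples come from \cite{RS}, several of whose variations turn out not to be needed. The fifth is that of \cite{BS}. The sixth occurs in both papers, but is there identified with a construction that requires two longitudes to be separated. Section \ref{sixth} shows that this identification can fail, so the example has to be stated as it is here. Nothing else depends on that section.

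The idea of aligning $P$ and $Q$ along a subsurface of Euler characteristic $-2$, by means of sweep-outs and two boundary compressions, is due to \cite{RS}. We reach the alignment by labelling one parameter instead of two, as in work of Li \cite{Li} and Johnson \cite{Jo}; the latter also studies levels with two saddles. The main saving comes afterwards. The unaligned annuli lie in a Seifert manifold, and the case analysis reduces to counting the sides of its base. The pieces that appear are familiar from Kobayashi's description of toroidal genus two manifolds \cite{Ko}, but no torus decomposition is used and tori need no separate treatment. No lemma of \cite{RS} or \cite{BS} is assumed.

\section{Examples of multiple Heegaard splittings}
\label{examples}

A \emph{meridian} of a handlebody $H$ is an essential curve in $\bdd H$ that bounds a disk in $H$. A \emph{longitude} is a curve that crosses some meridian once. Let $H$ have genus two. Two longitudes are \emph{separated} if a separating meridian has one on each side. A set of curves is \emph{independent} if it is empty, a single longitude, or a pair of separated longitudes. In the last two cases $H$ is the union of one $1$--handle with a collar $(\text{annulus})\times I$ of each curve.

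\begin{defn}
A \emph{model} is a decomposition $M=A_0\cup B_0\cup N$ with the following properties.
\begin{itemize}
\item $A_0$ and $B_0$ are genus two handlebodies. They meet in a subsurface $S$ of their boundaries, each component of which has negative Euler characteristic.
\item The rest of $\bdd A_0$ consists of annuli $a_1,\dots,a_k$, and the rest of $\bdd B_0$ of annuli $b_1,\dots,b_k$.
\item $N$ is a Seifert manifold, possibly disconnected. Its boundary is the union of these $2k$ annuli, and they are vertical.
\end{itemize}
\end{defn}

Put $W=A_0\cup B_0$, and let $O$ be the base orbifold of $N$. The curves $\bdd S$ lie over $2k$ \emph{corners}, which divide $\bdd O$ into \emph{sides}, lettered alternately $a$ and $b$. We use one symbol for a side, the annulus over it, and the core of that annulus.

A \emph{system} $p$ is a set of $k$ disjoint arcs in $O$ that miss the cone points, join the corners in pairs, and cut $O$ into disks. Each disk, or \emph{region}, is required to have at most one cone point and sides of one letter only. A region with one side is a \emph{half-disk}, and one with two sides is a \emph{square}. A side is \emph{idle} for $p$ if its region is a half-disk without cone point.

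The system determines a closed surface $P$, the union of $S$ with the annuli over the arcs. On one side of $P$ is the union $A$ of $A_0$ with the solid tori over the $a$--regions. On the other is the similar union $B$.

\begin{lemma}
\label{build}
Suppose that some independent set of curves $a_i$ contains all those that are not idle. Then $A$ is a genus two handlebody. The solid tori over the regions that meet this set are boundary connected summands of $A$. The same holds for $B$.
\end{lemma}

\begin{proof}
The solid torus attached at an idle side is a collar and can be ignored. If the set is empty, this leaves $A_0$. Otherwise the collars in $A_0$ of the independent curves can be absorbed into the adjacent solid tori, leaving one $1$--handle attached to one or two solid tori.
\end{proof}

So in each example below two systems $p,q$ give two Heegaard surfaces $P,Q$. In the first four, $p$ and $q$ are arbitrary. Cone points correspond to the Dehn surgeries of \cite{RS}.

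\begin{example}[Cablings]
\label{e1}
$k=1$, the curves $a_1$ and $b_1$ are longitudes, and $O$ is a disk. This is \cite[4.1]{RS}.
\end{example}

In the next three examples $k=2$, and both $a_1,a_2$ and $b_1,b_2$ are pairs of separated longitudes. Thus $W$ is the exterior of a two-bridge knot or link, and the fibers of $\bdd N$ are its meridians.

\begin{example}[Double cablings]
\label{e2}
$O$ is a pair of disks. This is \cite[4.2, Variation 1]{RS}.
\end{example}

\begin{example}[Non-separating tori]
\label{e3}
$O$ is an annulus. This is \cite[4.3, Variations 1 and 2]{RS}.
\end{example}

\begin{example}[$K_4$ examples]
\label{e4}
$O$ is a disk or a M\"obius band, with four sides. These are \cite[4.4, Variations 1--4 and 7]{RS}.
\end{example}

In the last two examples $k=2$ and all four curves are longitudes, but the pairs need not be separated.

\begin{example}[Dehn-derived pairs]
\label{e5}
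$O$ is a pair of disks. The $i$th disk has sides $a_i,b_i$ and one cone point. The sides $a_1,b_2$ are idle for $p$, and $a_2,b_1$ are idle for $q$. This is the construction of \cite{BS}.
\end{example}

\begin{example}[Cabling across a square]
\label{e6}
$O$ is a disk with four sides, and $a_1,a_2$ are separated. The side $b_2$ is idle for $p$, and $b_1$ is idle for $q$. There are then at most two cone points.
\end{example}

\section{Curves and annuli in genus two handlebodies}
\label{prelim}

We will use three standard facts.

First, a reducible genus two splitting would make $M$ a connected sum of two manifolds of genus at most one. So $P$ and $Q$ are irreducible. In genus two this implies strong irreducibility \cite{CG}, \cite{Th}: every meridian of $A$ meets every meridian of $B$, indeed at least twice.

Second, call a curve on $P$ \emph{null} if it bounds an embedded disk in $M$ that is transverse to $P$ along the curve. By Scharlemann's no-nesting lemma \cite[Lemma 2.2]{Sc1}, a null curve on a strongly irreducible Heegaard surface is inessential or is a meridian of one side. Being null depends only on the curve and its framing. So for a curve of transverse intersection of $P$ and $Q$, or a curve in a common subsurface, it does not matter which surface is used.

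Third, a two-sided incompressible surface in a handlebody cuts it into handlebodies, and is $\bdd$--compressible unless it consists of disks. In a solid torus such a surface consists of disks and annuli. By Euler characteristic, incompressible annuli cut a genus two handlebody into one genus two handlebody and some solid tori.

\begin{lemma}
\label{triple}
Let $c_1,c_2,c_3$ be disjoint non-parallel longitudes of a genus two handlebody $H$, with $c_1,c_2$ separated. Then $H\cong V\times I$, where $V$ is a pair of pants and the $c_i$ are the cores of $\bdd V\times I$.
\end{lemma}

\begin{proof}
Let $D$ be a disk separating $c_1$ from $c_2$. Isotope $c_3$, in the complement of $c_1\cup c_2$, to meet $\bdd D$ minimally, in $2n>0$ points. Each arc of $c_3-\bdd D$ is essential in a once-punctured torus and misses the curve $c_i$ there, so it runs parallel to $c_i$. Hence $c_3$ represents a cyclic word of length $2n$ in which $c_1^{\pm1}$ and $c_2^{\pm1}$ alternate. In a cyclically reduced primitive word of a free group of rank two, neither generator occurs with both signs \cite{CMZ}. So the word is an $n$th power, and $n=1$.

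For $i=1,2$ there is now a meridian disk on the $i$th side of $D$ that crosses $c_i$ and $c_3$ once each. These disks cut $H$ into a ball, and cut each of the two pairs of pants in $\bdd H$ into a disk. The product structure follows.
\end{proof}

\section{Positioning a pair of splittings}

\begin{defn}
$P$ and $Q$ are \emph{aligned along} $S$ if $S$ is a compact subsurface of both, $\chi(S)=-2$, each component of $S$ has negative Euler characteristic, and no curve of $\bdd S$ is null.
\end{defn}

The rest of each surface then consists of annuli.

\begin{lemma}
\label{saddles}
Suppose $P$ and $Q$ are transverse except for two saddle tangencies, and can be co-oriented so as to agree at both. Let $G$ be the union of the components of $P\cap Q$ that contain the saddles, and let $S$ be a regular neighborhood of $G$ in $P$. If no curve of $\bdd S$ is null, the surfaces can be aligned along $S$.
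\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be defining functions for $P$ and $Q$ that increase in the positive directions. Their gradients are nowhere opposite along $G$. So for $0\le u\le1$ the zero set of $(1-u)\phi+u\psi$ contains $G$ and is smooth near it. These surfaces give an isotopy from a neighborhood of $G$ in $Q$ to one in $P$.
\end{proof}

Define the \emph{weight} of a connected subsurface $F\subset P$ as follows. If $F$ lies in a disk, $w(F)=0$. Otherwise $w(F)=-\chi(\hat F)$, where $\hat F$ is obtained by capping off the inessential curves of $\bdd F$ in $P$. Extend $w$ to disconnected subsurfaces by summing. Weight is non-negative, it is additive when a subsurface is cut along closed curves, and $w(P)=2$.

Write $P_X=P\cap X$, and similarly $P_Y,Q_A,Q_B$. A transverse position is \emph{balanced} if $w(P_X)=1$ and no curve of $P\cap Q$ is a meridian of $A$ or $B$, or if the same holds with the two splittings interchanged.

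\begin{lemma}
\label{balanced}
If there is a balanced position, then $P$ and $Q$ can be aligned.
\end{lemma}

\begin{proof}
Take a balanced position with $|P\cap Q|$ least, say with the condition holding for $P$. Let $F$ be the component of $P_X$ of weight one. Then $\hat F$ is a pair of pants or a once-punctured torus, and none of its boundary curves is a meridian. So $\hat F$ contains no meridian; in the punctured torus, a non-separating meridian would make the boundary one as well. Hence every null curve in $F$ is inessential in $P$.

It follows that $F$ is not properly embedded in any solid torus in $X$. Otherwise compress $F$ there until it is incompressible. This can be done along disjoint curves of $F$, each of them null and so inessential in $P$. One of the pieces into which they cut $F$ has weight one. It yields an incompressible surface of negative Euler characteristic in the solid torus, which is impossible. In particular \emph{$F$ meets every meridian disk of $X$}. The same argument applies to $P_Y$.

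Suppose some curve of $P\cap Q$ is inessential in $P$, and take an innermost disk in $P$. It lies in $X$, say, and misses $F$, so it is parallel to a disk in $Q$. Pushing the latter disk across it removes only null curves. The position stays balanced, contrary to minimality.

So no curve of $P\cap Q$ is null, and $\chi(P_X)=\chi(P_Y)=-1$. Since $P_X\cup Q_A$ is a closed orientable surface, $\chi(Q_A)$ is odd, and so $\chi(Q_A)=\chi(Q_B)=-1$. Everything said so far therefore applies to $Q$ too. Each of the four surfaces $P_X,P_Y,Q_A,Q_B$ consists of annuli and one component with $\chi=-1$. None contains an essential null curve, so each is incompressible in its handlebody.

A \emph{bigon} is a disk in one of $A\cap X$, $A\cap Y$, $B\cap Y$, $B\cap X$ whose boundary is an essential arc of $P-Q$ together with an essential arc of $Q-P$. A $\bdd$--compressing disk for any of the four surfaces is a bigon, since an inessential second arc would give a compression. Each handlebody is the union of two cyclically consecutive pieces in this list, and each handlebody contains a bigon. So two opposite pieces contain bigons. After renaming, they are $A\cap Y$ and $B\cap X$. We may take the two bigons disjoint.

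Neither bigon has an arc in an annulus component, say $E\subset P_X$. For then $\bdd$--compressing $E$ would give a disk that misses $F$ and so is inessential in $X$. Thus $E$ would be $\bdd$--parallel, through a solid torus that cannot contain $F$. Pushing $P$ out of this solid torus would give a balanced position with fewer curves.

So the arcs of the two bigons cut $P_X$ and $P_Y$ into annuli. Shrink each bigon to a point by an isotopy of $Q$, creating two saddle tangencies. Co-orient $P$ towards $B$ and $Q$ towards $Y$. At either saddle a short path across the two surfaces, through the former bigon, leads from $A\cap X$ to $B\cap Y$, so the co-orientations agree. The boundary curves of the surface $S$ of Lemma \ref{saddles} are parallel to cores of the annuli just found. They are essential curves in $P_X$ or $P_Y$, and hence not null. Apply that lemma.
\end{proof}

\begin{thm}
\label{aligned}
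$P$ and $Q$ can be aligned by an isotopy.
\end{thm}

\begin{proof}
Choose sweep-outs $f,g\colon M\to[0,1]$, with level surfaces $P_s$ running from a spine of $A$ to a spine of $B$, and $Q_t$ from a spine of $X$ to a spine of $Y$. Put $g_s=g|P_s$. In general position \cite{RS1}, \cite{KS}, each $P_s$ meets the spines of $X$ and $Y$ in a finite set. Moreover each other level of $g_s$ contains at most one critical point (a center, saddle or birth--death point), except for finitely many $(s,t)$ at which there are two non-degenerate ones.

Label $s$ with $A$ if some regular level of $g_s$ contains a meridian of $A$, and similarly for $B$. These conditions are open. They are mutually exclusive, by strong irreducibility. A level $Q_t$ that crosses the spine of $A$ shows that small $s$ is labelled $A$, and likewise $s$ near $1$ is labelled $B$. So some $s$ is unlabelled.

For such an $s$, the weight of $g_s^{-1}[0,t]$ increases from $0$ to $2$ with $t$. At each critical level it rises by at most the number of saddles. If it ever equals $1$ at a regular level, Lemma \ref{balanced} applies. So assume that for every unlabelled $s$ it jumps from $0$ to $2$ at a level with two saddles. Then only finitely many $s$ are unlabelled, and we choose one at which the label changes from $A$ to $B$.

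Write $P=P_s$ and $Q=Q_t$, where $t$ is the level of the jump, and define $G$ and $S$ as in Lemma \ref{saddles}. Since $w(S)=2=-\chi(S)$, the curves of $\bdd S$ are essential in $P$. They can be taken to be level curves of $g_s$, so they are not null. If the co-orientations agree at both saddles or disagree at both, Lemma \ref{saddles} applies. Suppose they agree at just one. We will show that $M$ is Seifert fibered.

The graph $G$ has four smoothings. Two of them form $\bdd S$; call the other two \emph{mixed}. For $s'$ near $s$, an essential level curve of $g_{s'}$ is isotopic to a component of a smoothing, because $P-S$ consists of annuli. So one mixed smoothing contains a meridian $m$ of $A$, and the other a meridian $m'$ of $B$. Pairs of pants with no null boundary contain no meridians, so $S$ is connected. The mixed smoothings can be drawn to cross once along each edge joining the two vertices of $G$, and nowhere else. Hence $m$ and $m'$ meet at most four times.

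Suppose $S$ is a twice-punctured torus. Then each unmixed smoothing is a single curve, so $G$ has no loops, and each mixed smoothing consists of two curves with two edges each. The mixed smoothings pair the edges differently at a vertex. So $m$ and $m'$ share just one edge and cross once, which is impossible.

Thus $S$ is a four-holed sphere, and $m,m'$ have intersection number $2$ or $4$. Thicken $S$ and attach the disks bounded by $m$ and $m'$. The result $W$ is the exterior of a two-bridge link of determinant $1$ or $2$, so it is a solid torus or $T^2\times I$. Its complement $N$ is a union of solid tori, namely $A$ and $B$ cut along those disks, glued along the annuli $P-S$. The cores of these annuli are not null, so $N$ is Seifert fibered.

Suppose $W=T^2\times I$. Because the co-orientations agree at just one saddle, the curves of $P_{s\pm\delta}\cap Q$ near $G$ are the two mixed smoothings. So $m$ and $m'$ also occur as two boundary curves of a neighborhood $S'$ of $G$ in $Q$. They are null and disjoint there, so both bound disks in one handlebody, say $X$. Capping them off turns $S'$ into an annulus or a torus. Hence $\pi_1(G)$ has abelian, and so cyclic, image in the free group $\pi_1(X)$. But $\pi_1(G)=\pi_1(S)$ maps onto $\pi_1(W)$, so $\pi_1(W)$ does not inject into $\pi_1(M)$. It follows that $\bdd N$ is compressible in $N$, and a component of $N$ is a solid torus.

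In either case $M$ is a Dehn filling of a Seifert manifold. Being irreducible, it is Seifert fibered, contrary to hypothesis.
\end{proof}

\section{From an alignment to the examples}

\begin{lemma}
\label{model}
Suppose $P$ and $Q$ are aligned along a surface with $2k>0$ boundary curves. Then, after an isotopy, they are given by two systems $p,q$ in a model with the same $k$, and the fibers of $\bdd N$ are not null.
\end{lemma}

\begin{proof}
Bend $Q$ away from $P$ along $\bdd S$, and make the remaining annuli of $P$ and $Q$ transverse. A curve of intersection is inessential in either annulus exactly when it is null. Remove such curves by innermost disk isotopies; the balls involved lie in a handlebody and so miss $S$. A regular neighborhood $N_1$ of the union of the annuli is now a circle bundle. Both $P$ and $Q$ are vertical in it, and its fibers are not null.

The annuli of $Q$ in $A$ are incompressible, so they cut $A$ into a genus two handlebody $A_0$ and solid tori. The boundary of each piece is made of annuli and components of $S$. By Euler characteristic, all of $S$ lies in $\bdd A_0$. Treat $B$ in the same way, and trim the pieces back to the complement of $N_1$. Each solid torus then has its boundary in $\bdd N_1$, fibered by curves that are not meridians. Adding these solid tori to $N_1$ gives a Seifert manifold $N$, and so a model. Name $X$ and $Y$ so that $A_0\subset X$.

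Finally, the incompressible annuli $a_i$ cut $A$ into $A_0$ and solid tori. These solid tori are fibered, so they lie over disks with at most one cone point. The same holds for $B$, $X$ and $Y$.
\end{proof}

Assume that $P$ and $Q$ are not isotopic. Choose an alignment with $k$ least, so $1\le k\le3$. Among the models that satisfy Lemma \ref{model} for this $k$, choose one with the most cone points. This is possible because there are at most $2k$ regions.

\emph{No side is idle for both $p$ and $q$.} Otherwise the two annuli parallel to that side could be made to coincide and added to $S$, reducing $k$.

\begin{lemma}
\label{indep}
For either system, the curves $a_i$ that are not idle are independent in $A_0$. The same holds for the $b_i$ in $B_0$.
\end{lemma}

\begin{proof}
Consider $p$. Absorb the collars at the idle sides into $A_0$. The remaining annuli $a_i$, if there are any, form an incompressible surface in $A$. Let $D$ be a $\bdd$--compressing disk for this surface, crossing $a_1$, say. If $D$ lay in the solid torus over a region, then $a_1$ would be the only side of that region and a longitude of that solid torus. So $a_1$ would be idle. Hence $D\subset A_0$.

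The frontier of a neighborhood of $D\cup a_1$ is a disk that divides $A_0$ into two solid tori. One has $a_1$ as a longitude. The other, $U$, carries the remaining curves that are not idle. These are not null, so any two would be parallel, whereas $S$ has no annulus component. So there is at most one, say $a_2$, and it winds $r\ge1$ times around $U$.

Suppose $r\ge2$. Push $U$ into the interior of $A_0$, except along the annulus $a_2$, and transfer the resulting solid torus to $N$. What remains of $A_0$ is still a genus two handlebody, and $O$ gains a cone point. This contradicts our choice, so $r=1$.
\end{proof}

In particular, every $a_i$ and $b_i$ is a longitude, and each system has at most two sides of each letter that are not idle.

\begin{thm}
\label{main}
Let $M$ be a closed orientable irreducible $3$--manifold that is not Seifert fibered, and let $P,Q$ be genus two Heegaard surfaces of $M$. Then $P$ and $Q$ are isotopic, or they can be isotoped to be related as in one of Examples \ref{e1}--\ref{e6}.
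\end{thm}

\begin{proof}
Use the model chosen above.

\medskip\noindent\textbf{Case 1}\quad $k=1$.

$O$ is the union of two half-disks. This is Example \ref{e1}.

\medskip\noindent\textbf{Case 2}\quad $k=2$.

The regions of one letter are two half-disks or one square. So $O$ is a pair of disks, a disk with four sides, an annulus, or a M\"obius band. If both pairs of longitudes are separated, we have Example \ref{e2}, \ref{e3} or \ref{e4}.

Suppose instead that $b_1,b_2$, say, are not separated. By Lemma \ref{indep} each system has an idle $b$--side, and these are different; say $b_2$ is idle for $p$ and $b_1$ for $q$. Neither system has a $b$--square. If there is an $a$--square, then $a_1,a_2$ are separated and we have Example \ref{e6}.

Otherwise $O$ is a pair of disks, the $i$th with sides $a_i,b_i$. The second disk has at most one cone point, since $b_2$ is idle for $p$. Since $b_2$ is not idle for $q$, it has exactly one, and $a_2$ is idle for $q$. The first disk is treated in the same way, and we have Example \ref{e5}.

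\medskip\noindent\textbf{Case 3}\quad $k=3$.

We show that this case does not occur. One of the systems has two $a$--sides that are not idle, so two of the longitudes $a_i$ are separated. By Lemma \ref{triple}, $A_0$ is a product whose ends form $S$. So is $B_0$. Thus $W$ fibers over the circle, and $S$ is a pair of fibers.

Flow $W$ half way around the circle. This carries $S$ to itself, and can be chosen to cover a motion of $\bdd O$ that advances each side to the next. Extend it to an isotopy of $M$ by damping it out, preserving fibers, in a collar of $\bdd N$. Applied to $Q$ alone, this isotopy keeps the alignment and advances the idle sides of $q$ by one step. It can be repeated. Since $k$ is least, no circle of $\bdd O$ contains both a side idle for $p$ and a side idle for $q$.

There are six sides, and each circle has an even number of them. So for one system, say $p$, the circles that contain idle sides have at most two sides in all. But $p$ has an idle side of each letter. Hence some circle has just two sides, both idle for $p$. That circle bounds a disk component of $O$ without cone points. Its sides are then idle for $q$ as well, a contradiction.
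\end{proof}

\section{Stabilization and the standard involutions}

The surface $P$ determines an involution $\Theta_P$ of $M$ that preserves $A$ and $B$ and is hyperelliptic on $P$. It is unique up to conjugation by a homeomorphism isotopic to the identity (see \cite{BH} and \cite[Section 2]{Ja}). It can be chosen to preserve any given disjoint, non-parallel, non-separating curves on $P$, reversing each.

We reduce the examples to three moves.

\medskip\noindent\textbf{Exchange}\quad Let $M_0$ have a genus two splitting whose surface carries disjoint curves $\lambda_1,\lambda_2$, each a longitude of both handlebodies. Let $M$ be obtained by surgery on them. The curves can be pushed into opposite handlebodies in two ways before the surgery, giving two splittings of $M$. These are the Dehn-derived pairs of \cite{BS}. We allow parallel curves and trivial surgeries.

\medskip\noindent\textbf{Flip}\quad In Example \ref{e4} with $O$ a disk, mark three points that include all the cone points: $y$ at the center, and $x,z$ near the opposite corners $a_1\cap b_1$ and $a_2\cap b_2$. One system cuts off $b_1$ with $x$ and $b_2$ with $z$. The other cuts off $a_1$ with $x$ and $a_2$ with $z$.

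\medskip\noindent\textbf{Twist}\quad In Example \ref{e3}, apply a Dehn twist of $M$, supported in a collar of a component of $\bdd N$, that covers the Dehn twist about a boundary circle of $O$.

\begin{lemma}
\label{moves}
$P$ and $Q$ are joined by a sequence of exchanges, twists, and at most one flip.
\end{lemma}

\begin{proof}
Consider Examples \ref{e1}--\ref{e4}. In each component of $O$ the two systems have the same number of regions. Mark the cone points and enough regular points that, after an isotopy, every region of either system contains exactly one mark.

The homeomorphisms of $O$ that fix $\bdd O$ and permute the marks act transitively on such systems, with one exception. For the disk with four sides there are two orbits, according to the letter of the square, and a flip passes between them. By the Birman exact sequence \cite{Bi}, the group is generated up to isotopy by:
\begin{enumerate}
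\item the half twists that interchange the marks on the two sides of an arc of $p$;
\item for an annulus or M\"obius band, the map that pushes both marks half way around the core;
\item for an annulus, the Dehn twist about one boundary circle.
\end{enumerate}
It suffices to compare a system with its image under one of these. The third gives a twist. For the first, move both marks onto the arc; for the second, move one onto each arc. Replace neighborhoods of the two marked fibers by ordinary fibered solid tori. By Lemma \ref{build} we get a Heegaard splitting in which both fibers are longitudes of both sides. The two systems are recovered by pushing the marks off the arcs in the two opposite ways. So they differ by an exchange.

Example \ref{e5} is an exchange. In Example \ref{e6} mark two points, leaving the idle half-disk empty. Systems with the same idle side differ by half twists, which are exchanges as before. To pass from one idle side to the other, put one mark on an arc parallel to $b_1$ and the other on an arc parallel to $b_2$, and exchange.
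\end{proof}

\begin{lemma}
\label{stab}
Two surfaces that differ by one move have isotopic stabilizations.
\end{lemma}

\begin{proof}
Heegaard splittings of a handlebody are standard \cite[Lemma 2.7]{ST}. So if $H$ is obtained from one side of a Heegaard surface by attaching a $1$--handle, and the complement of $H$ is a handlebody, then $\bdd H$ is the stabilization of that surface.

For an exchange or a flip, $M$ is obtained from a union $A_1\cup B_1\cup V$ by surgery on curves $\Lambda$ in the surface $F=A_1\cap B_1$. Here $V$ is a solid torus, attached to each of the handlebodies $A_1,B_1$ along independent curves. For an exchange, $V$ is the surgery solid torus at $\lambda_2$, and $\Lambda=\lambda_1$. For a flip, $F=S$, the solid torus $V$ is $N$ with the fibers over $x,z$ made regular, and $\Lambda$ consists of these fibers moved onto $S$.

Push $A_1$ and $B_1$ apart, so that $F\times I$ lies between them and $\Lambda\subset F\times\{\frac12\}$. The two surfaces to be compared are $\bdd(A_1\cup V)$ and $\bdd(B_1\cup V)$. The handlebody $H=A_1\cup V\cup B_1$ is obtained from either $A_1\cup V$ or $B_1\cup V$ by attaching a $1$--handle. There are disjoint proper arcs in $F$ dual to the curves of $\Lambda$. So these curves are cores of solid torus summands of $F\times I$, which remains a handlebody after the surgery. This is the complement of $H$. Thus $\bdd H$ stabilizes both surfaces.

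Now let $\tau$ be a twist, supported in a collar $C=T\times I$ of $T=a_1\cup b_1$. Put $A^+=A\cup C$, and let $\alpha$ be an interval fiber of $C$ lying in $B$. Removing a neighborhood of $\alpha$ from $A^+$ leaves $A$ with a $1$--handle attached. The complement is the handlebody $B-C$ with a $1$--handle attached, so this is the stabilization of $P$.

Since $\tau$ preserves $A^+$, it remains to see that $\tau(\alpha)$ is properly isotopic to $\alpha$ in $A^+$. The two arcs differ by dragging an endpoint around a loop in $T$. Absorb into $C$ the collar of $a_1$ in $A_0$. Then all of $T$ lies in $\bdd A^+$, apart from the foot of one $1$--handle, and the loop can avoid that disk.
\end{proof}

\begin{lemma}
\label{invol}
Suppose $P$ and $Q$ differ by an exchange. Then $\Theta_Q\Theta_P$ can be taken to be a Dehn twist about a torus. It can be taken to be the identity if the curves are not parallel or one surgery is trivial.

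Suppose they differ by a flip. Then the commutator $(\Theta_Q\Theta_P)^2$ can be taken to be a Dehn twist about a torus. It can be taken to be the identity if $x$ and $z$ are regular points.
\end{lemma}

\begin{proof}
On $D^2\times S^1\subset\mathbb C^2$ let $\theta_1(u,v)=(\bar u,\bar v)$. Let $\kappa$ rotate the $u$ coordinate through a quarter turn for $|u|\le\frac34$, damping out to the identity at the boundary. Then $\kappa^4$ is a Dehn twist about a torus, and $\theta_1\kappa\theta_1=\kappa^{-1}$. In what follows, affine involutions on the boundary of a surgery solid torus are extended over it by coning along its meridians.

Consider an exchange. If the curves are not parallel, or only one is surgered, choose the involution of $M_0$ to preserve the surgery curves. It extends to an involution of $M$ that serves for both splittings, as observed in \cite{BS}. If the curves are parallel, put them in an invariant solid torus on which the involution is $\theta_1$. We may take $P$ to lie over the imaginary axis and the curves over $u=\pm\frac12$. Away from the curves, $Q=\kappa^2(P)$ for a suitable direction of $\kappa$. So $\Theta_Q=\kappa^2\theta_1\kappa^{-2}=\kappa^4\Theta_P$.

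Consider a flip. The two-bridge knot exterior $W$ has its usual group $\mathbb Z_2\times\mathbb Z_2$ of symmetries, which preserves $A_0$ and $B_0$. Each non-trivial element has two fixed points on $S$. One, $\theta_1$, interchanges the ends of each $b_i$. Another, $\theta_2$, interchanges the ends of each $a_i$. Both act on $\bdd W$ as point reflections. So they extend over $W\cup(D^2\times S^1)$ as
\[
\theta_1(u,v)=(\bar u,\bar v),\qquad \theta_2(u,v)=(-\bar u,\pm\bar v),
\]
where the $b_i$ are centered at $u=\pm1$ and the $a_i$ at $u=\pm i$. The manifold $M$ is obtained by surgery on the fibers over $0,\pm\frac12$.

Draw $p$ symmetric about the real axis. Then $\theta_1$ preserves $P$ and has six fixed points on it, so $\Theta_P=\theta_1$. The system $q$ is the image under $\kappa$ of a system symmetric about the imaginary axis, so $\Theta_Q=\kappa\theta_2\kappa^{-1}=\kappa^2\theta_2$. Both involutions preserve the three fibers and commute near them. Since $\theta_2\theta_1$ commutes with $\kappa$, we get $(\Theta_Q\Theta_P)^2=\kappa^4$. If $x$ and $z$ are regular, only the central surgery is needed and $\kappa$ can be omitted. Then $\Theta_Q=\theta_2$ commutes with $\Theta_P$.
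\end{proof}

\begin{thm}
\label{global}
Let $M,P,Q$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $P$ and $Q$ become isotopic after a single stabilization.
\item The commutator of $\Theta_P$ and $\Theta_Q$ is isotopic to a product of Dehn twists about incompressible tori.
\item If $M$ has no incompressible torus, then after an isotopy $\Theta_P$ and $\Theta_Q$ commute.
\end{enumerate}
\end{thm}

\begin{proof}
Stabilization is unique up to isotopy, so (1) follows from Lemmas \ref{moves} and \ref{stab}.

A compressible torus in $M$ bounds a solid torus or lies in a ball, so twists about it are isotopic to the identity. Pass to the quotient of the mapping class group by the normal subgroup generated by torus twists. There exchanges and twists leave the involution unchanged, and the one flip replaces it by an involution that commutes with it. This proves (2).

For (3), suppose some component $N'$ of $N$ is not a solid torus, so that $\bdd N'$ is incompressible in $N'$. Its base is not an annulus, since a non-separating torus in $M$ is incompressible. So $\bdd N'$ is a single torus, which compresses outside $N'$. Either it bounds a solid torus there, or $N'$ lies in a ball. In the first case $M$ is Seifert fibered. In the second, the core of a solid torus summand of $A$ or $B$ lies in a ball, by Lemma \ref{build}. Haken's lemma (see \cite{CG}), applied to the exterior of this core, then makes $P$ reducible.

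So each component of $O$ is a disk with at most one cone point. The sequence of Lemma \ref{moves} has no twists, and each of its exchanges along parallel curves has a trivial surgery. The flip can be chosen with $x$ and $z$ regular. Now apply Lemma \ref{invol}.
\end{proof}

\section{The sixth example is needed}
\label{sixth}

\begin{prop}
There is an atoroidal $M$, satisfying the hypotheses of Theorem \ref{main}, with a non-isotopic pair $P,Q$ as in Example \ref{e6} that is neither Dehn-derived nor among the examples of \cite[Section 4]{RS}.
\end{prop}

\begin{proof}
Let $F$ be a once-punctured torus and $B_0=F\times I$. Take $b_1\subset F\times\{0\}$ and $b_2\subset F\times\{1\}$ in the classes $(1,0)$ and $(2,7)$. Give $O$ one cone point, of order $3$, lying in the half-disk at $b_1$ for $p$ and at $b_2$ for $q$. Compose a fixed gluing of $A_0$ to $B_0$ with the $n$th power of a pseudo-Anosov map of $S$ that fixes $\bdd S$, where $n$ is large.

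Let $c_i$ denote the curve parallel to $b_i$ on $P$ or on $Q$. Both curves are longitudes of $A$ and of $X$. The curve $c_1$ is the cube of a generator in $\pi_1(B)$, as is $c_2$ in $\pi_1(Y)$. Attaching a $2$--handle to $B$ along $c_2$, or to $Y$ along $c_1$, gives a Seifert manifold over the disk with fibers of orders $3$ and $7$. The second fiber has invariant $\pm\frac27$ in one case and $\pm\frac37$ in the other, so these two manifolds are not homeomorphic. Both have incompressible boundary. So $c_2$ meets every meridian of $B$, and $c_1$ every meridian of $Y$.

Every essential curve other than $c_1,c_2$ has a subsurface projection to the curve complex of $S$. Curves with bounded intersection number have projections a bounded distance apart. Masur and Schleimer \cite[Theorems 11.6 and 12.1]{MaS} prove the following. Suppose all meridians of a handlebody cut $S$, and their projections have diameter at least $61$. Then either two meridians in $S$ fill $S$, or $S$ is a component of the horizontal boundary of an $I$--bundle in the handlebody whose base carries a pseudo-Anosov map.

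Here the first alternative would make a curve of $\bdd S$ a meridian, by an outermost arc argument. In the second, $\chi(S)=-2$ forces the base to be a twice-punctured projective plane, which carries no such map. So the meridians of $A,X,B,Y,B_0$ all have bounded projections. For large $n$, those of $A$ and $X$ are far from those of $B$, $Y$ and $B_0$.

Call a curve \emph{thin} if it misses a meridian of each handlebody. Call it \emph{nearly thin} if it misses a meridian of one and meets a meridian of the other at most twice. Every nearly thin curve is then $c_1$ or $c_2$. The only thin curve on $P$ is $c_1$, and the only one on $Q$ is $c_2$.

In particular $P$ is strongly irreducible, so $M$ is irreducible. An incompressible torus could be made to meet $A$ and $B$ in essential annuli \cite{Ko}. Their ends would be thin, but no essential annulus in $A$ has both ends parallel to the longitude $c_1$. So $M$ is atoroidal. If it were Seifert fibered, $P$ would be vertical or horizontal \cite{MoS}, and both kinds of genus two surface carry two non-parallel thin curves.

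Suppose a homeomorphism $h$ carries $Q$ to $P$. It carries $c_2$ to $c_1$, and so $Y$ to $B$. The meridians of $A$ and $B$ are then far apart in $h(S)$. But $c_2\subset P$ misses a meridian of $A$, and meets a meridian of $B$ a number of times independent of $n$. So $c_2$ does not cut $h(S)$, which means that $h(c_1)=c_2$. The two Seifert manifolds above would then be homeomorphic. Hence $P$ and $Q$ are not isotopic.

Suppose they differ by an exchange, with $\lambda_1$ pushed into $A$ and $\lambda_2$ into $B$. Then $\lambda_1$ misses a meridian of $A$ and $\lambda_2$ one of $B$, so one of them is $c_1$ or $c_2$. If this is $\lambda_2$, then $\lambda_2=c_1$. The solid torus in $B$ about whose core $c_1$ winds three times is unique up to isotopy, so undoing the surgery gives $B_0$. Then $\lambda_1$ also misses a meridian of $B_0$. Thus in any case $\lambda_1$ is $c_1$ or $c_2$, a longitude of $A$.

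The surgery on $\lambda_1$ therefore amounts to a Dehn twist of the gluing map, and moving it across the surface changes nothing. So $\lambda_2$ is a longitude of $A$, hence thin, hence $c_1$. The exchange then only moves the cone point into the square. The resulting surface has two thin curves, so it is not $Q$.

Finally, in each pair of \cite[4.2--4.4]{RS} one surface carries two non-parallel thin curves, namely the cores of the vertical annuli. The exceptions are the variations that use an extra curve $\rho$, where these cores and $\rho$ are three nearly thin curves. In \cite[4.1]{RS} the core of the vertical annulus is thin. It would have to be $c_1$, a longitude of $A$, so $O$ would have at most one cone point and the pair would be isotopic or Dehn-derived.
\end{proof}

\end{document}
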